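\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Three-nonnegative curvature operator of the second kind]{A short proof of the sphere theorem for three-nonnegative curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C21, 53C24, 53E20}
\keywords{Curvature operator of the second kind, Nishikawa's conjecture, PIC1, Ricci flow}

\begin{abstract}
We give a short proof of the theorem of Li, in the form sharpened by Nienhaus, Petersen and Wink, that a closed Riemannian manifold with three-nonnegative curvature operator of the second kind is flat or diffeomorphic to a spherical space form. A pointwise calculation shows that the Ricci flow makes every such non-flat metric strictly PIC1 at once. Splitting theorems, holonomy groups, K\"ahler geometry and symmetric spaces play no role.
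\end{abstract}

\maketitle

\section{Introduction}

Sphere theorems proved by the Ricci flow usually have two parts. Under a strict curvature inequality, the normalized flow converges to a round metric. This was shown for positive Ricci curvature in dimension three by Hamilton \cite{Ham82}, for two-positive curvature operator by B\"ohm and Wilking \cite{BW08}, and for the strictly PIC1 condition by Brendle \cite{Bre08}. Under the weak inequality, products, K\"ahler manifolds and symmetric spaces appear, and the classification goes through the holonomy group; see \cite{BS08} and \cite[Chapter 9]{Bre10}.

This paper concerns the \emph{curvature operator of the second kind}, which is the symmetric bilinear form
\begin{equation}\label{eq def}
\Ro(\vp,\psi)=\sum_{i,j,k,l}R_{ijkl}\,\vp_{il}\,\psi_{jk}
\end{equation}
on traceless symmetric two-tensors. It is called three-positive (three-nonnegative) if its three smallest eigenvalues have positive (nonnegative) sum at every point. Nishikawa \cite{Nis86} conjectured that a closed manifold is diffeomorphic to a spherical space form if $\Ro>0$, and to a locally symmetric space if $\Ro\geq0$. Cao, Gursky and Tran \cite{CGT23} proved the first statement, assuming only two-positivity. Both statements are contained in the following theorem. Manifolds are assumed to be connected.

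\begin{theorem}[\cite{Li24}, \cite{NPW23}]\label{thm main}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq3$.
\begin{enumerate}
\item If $\Ro$ is three-positive, then $M$ is diffeomorphic to a spherical space form.
\item If $\Ro$ is three-nonnegative, then $(M,g)$ is flat or $M$ is diffeomorphic to a spherical space form.
\end{enumerate}
\end{theorem}

This is due to Li \cite[Theorems 1.5--1.7]{Li24}, except that for $n\geq5$ his version of (2) also allowed quotients of compact irreducible symmetric spaces. Nienhaus, Petersen and Wink \cite{NPW23} removed that alternative.

Li obtains (1) by verifying the PIC1 condition. His proof of (2) for $n\geq4$ needs much more. It uses the Cheeger--Gromoll splitting theorem, an irreducibility theorem, a flatness theorem for K\"ahler metrics, and the classification of irreducible weakly PIC1 manifolds \cite[Theorem 9.33]{Bre10}. The last of these rests on a maximum principle for degenerate elliptic equations and on Berger's list of holonomy groups. Symmetric spaces are then excluded by a separate argument, given in \cite{NPW23} or in \cite{NPWW23}. Recently Cheng and Wang \cite{CW26} replaced $3$ by $\frac{10}{3}$ for $n\geq4$, a refinement that we do not pursue. In the nonnegative case they follow the same route.

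Our aim is to show that all of these steps can be dropped, so that (2) needs no deeper input than (1). We prove the following statement directly.

\begin{theorem}\label{thm flow}
Let $(M^n,g)$, $n\geq3$, be closed and non-flat, with three-nonnegative curvature operator of the second kind. Then the Ricci flow starting at $g$ is strictly PIC1 at every positive time of its existence.
\end{theorem}

The main observation is algebraic. Suppose that $\Ro$ is three-nonnegative and that one of the PIC1 inequalities is an equality. Then $\Ro\geq0$, and all real unit vectors in the subspace involved have the same Jacobi operator $H$. It follows that the reaction term of the Ricci flow in the degenerate direction is at least $\frac89|H|^2$, and $H\neq0$ unless $R=0$. The scalar maximum principle does the rest. We also derive the PIC1 inequality itself in a few lines, and all dimensions $n\geq3$ are treated together.

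Several ingredients are borrowed. The first two test tensors in Section 3 are those of \cite{CGT23}. Adding a diagonal third tensor and averaging is Li's idea, and \eqref{eq averaged} is a form of \cite[Lemma 4.1]{Li24}; our choice of third tensor shortens the calculation. A sharper inequality, with a longer proof, is in \cite{CW26}. The eigenvalue count in Lemma \ref{lem equality} is akin to the equality case of the weight principle of \cite{NPW23}. The complex notation, and the estimate of the reaction term by the trace of a product of nonnegative Hermitian matrices, follow \cite{Wil13}. The argument of Section 4 is a standard form of Hamilton's maximum principle \cite{Ham86}. To our knowledge, Proposition \ref{prop algebra}(2) and the resulting proof of rigidity are new.

Section 2 fixes notation and records three identities. Section 3 contains the algebra. Theorem \ref{thm flow} is proved in Section 4 and Theorem \ref{thm main} in Section 5.

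\section{The curvature operator of the second kind}

Let $(V,g)$ be a Euclidean vector space of dimension $n\geq3$ with orthonormal basis $\{e_i\}$. Let $R$ be an algebraic curvature tensor on $V$, with the sign for which $R_{1212}>0$ on the sphere. The space $S^2_0(V)$ of traceless symmetric two-tensors has dimension at least five and carries the inner product $\langle\vp,\psi\rangle=\sum\vp_{ij}\psi_{ij}$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the form \eqref{eq def} on this space. For orthonormal $\vp_1,\dots,\vp_k\in S^2_0(V)$, the minimum principle for eigenvalues gives
\begin{equation}\label{eq fan}
\Ro(\vp_1,\vp_1)+\dots+\Ro(\vp_k,\vp_k)\geq\lambda_1+\dots+\lambda_k .
\end{equation}

All multilinear forms are extended complex multilinearly. For $z,w\in V_\C=V\otimes\C$, put $|z|^2=g(z,\bar z)$ and
\[
z\odot w=z\otimes w+w\otimes z,\qquad K(z,w)=R(z,w,\bar z,\bar w).
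\]
The number $K(z,w)$ is real, and it does not change when a multiple of $z$ is added to $w$.

\begin{lemma}\label{lem identities}
Let $z=x_1+ix_2$ and $w=y_1+iy_2$ with $x_a,y_b\in V$.
\begin{enumerate}
\item We have $K(z,w)+K(z,\bar w)=2\sum_{a,b}K(x_a,y_b)$.
\item If $g(z,\bar w)=0$, then the real and imaginary parts $\vp_1,\vp_2$ of $z\odot\bar w$ are traceless, and
\[
\Ro(\vp_1,\vp_1)+\Ro(\vp_2,\vp_2)=4K(z,w)-2K(z,\bar w).
\]
\item For unit vectors $x,y\in V$, the tensor $\psi_{x,y}=\frac1{\sqrt2}(x\otimes x-y\otimes y)$ is traceless, and $\Ro(\psi_{x,y},\psi_{x,y})=K(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expanding in $w$ turns the left side into $2K(z,y_1)+2K(z,y_2)$, and $K(z,y_b)=K(x_1,y_b)+K(x_2,y_b)$. In (2), the trace of $z\odot\bar w$ is $2g(z,\bar w)$, and the left side equals
\[
\Ro(z\odot\bar w,\bar z\odot w)=2R(z,\bar z,w,\bar w)+2R(z,w,\bar z,\bar w).
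\]
The first Bianchi identity gives $R(z,\bar z,w,\bar w)=K(z,w)-K(z,\bar w)$, and (2) follows. In (3), only the cross terms contribute, and they add up to $-R(x,y,y,x)$.
\end{proof}

\begin{definition}
A \emph{PIC1 pair} is a pair $(z,w)$ of unit vectors in $V_\C$ with
\[
g(z,z)=g(z,w)=g(z,\bar w)=0.
\]
The tensor $R$ is \emph{weakly PIC1} if $K(z,w)\geq0$ for all such pairs, and \emph{strictly PIC1} if $K(z,w)>0$ for all of them.
\end{definition}

In the notation of Lemma \ref{lem identities}, the conditions say that $\sqrt2x_1,\sqrt2x_2$ are orthonormal and that $y_1,y_2$ are orthogonal to both. Note that $(z,\bar w)$ is then also a PIC1 pair.

For $n\geq4$ this is the usual definition. Indeed, after multiplying $w$ by a phase, we can write $z=(e_1+ie_2)/\sqrt2$ and $w=(e_3+i\mu e_4)/\sqrt{1+\mu^2}$ for an orthonormal four-frame and some $\mu\in[-1,1]$. Then
\[
2(1+\mu^2)K(z,w)=R_{1313}+\mu^2R_{1414}+R_{2323}+\mu^2R_{2424}-2\mu R_{1234}.
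\]
For $n=3$ we can take $w=e_3$, and $2K(z,w)=\Ric(e_3,e_3)$. So strictly PIC1 means positive Ricci curvature in dimension three.

\section{Algebraic implications}

The reaction term in the evolution of the curvature tensor under the Ricci flow is
\begin{equation}\label{eq Q}
Q(R)_{ijkl}=\sum_{r,s}\big(R_{ijrs}R_{klrs}+2R_{irks}R_{jrls}-2R_{irls}R_{jrks}\big).
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{prop algebra}
Let $R$ be an algebraic curvature tensor on $V$, and let $(z,w)$ be a PIC1 pair.
\begin{enumerate}
\item We have $K(z,w)\geq\frac13(\lambda_1+\lambda_2+\lambda_3)$.
\item If $R\neq0$, $\Ro$ is three-nonnegative and $K(z,w)=0$, then
\[
Q(R)(z,w,\bar z,\bar w)>0.
\]
\end{enumerate}
\end{proposition}

We keep the notation $x_a,y_b,\vp_1,\vp_2$ of Lemma \ref{lem identities} and put $\sigma=\lambda_1+\lambda_2+\lambda_3$.

\begin{proof}[Proof of Proposition \ref{prop algebra}(1)]
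The tensor $\vp=z\odot\bar w$ satisfies $\langle\vp,\vp\rangle=0$ and $\langle\vp,\bar\vp\rangle=2$, so $\vp_1,\vp_2$ are orthonormal. Let $x$ be a unit vector in the plane spanned by $x_1,x_2$, and let $y$ be a unit vector orthogonal to that plane. Since $\vp(x,x)=\vp(y,y)=0$, the triple $\vp_1,\vp_2,\psi_{x,y}$ is orthonormal. By \eqref{eq fan} and Lemma \ref{lem identities},
\[
4K(z,w)-2K(z,\bar w)+K(x,y)\geq\sigma .
\]
Average this over $x=x_a/|x_a|$ and $y=y_b/|y_b|$ with the weights $|x_a|^2|y_b|^2$, omitting terms of weight zero. The weights add up to one. By Lemma \ref{lem identities}(1), the last term on the left averages to $\frac12(K(z,w)+K(z,\bar w))$. Hence
\begin{equation}\label{eq averaged}
3K(z,w)-K(z,\bar w)\geq\tfrac23\sigma .
\end{equation}
The same holds with $w$ and $\bar w$ interchanged. Adding that inequality to three times \eqref{eq averaged} gives $8K(z,w)\geq\frac83\sigma$.
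\end{proof}

For part (2) we need two lemmas. The first describes the case of equality.

\begin{lemma}\label{lem equality}
Suppose that $\Ro$ is three-nonnegative and $K(z,w)=0$ for a PIC1 pair. Then $K(x_a,y_b)=0$ for all $a,b$, and $\Ro\geq0$.
\end{lemma}

\begin{proof}
We have $K(z,\bar w)\geq0$ by Proposition \ref{prop algebra}(1), and $K(z,\bar w)\leq0$ by \eqref{eq averaged}. Thus $K(z,\bar w)=0$ and $\Ro(\vp_1,\vp_1)+\Ro(\vp_2,\vp_2)=0$. By \eqref{eq fan} with $k=3$, the form $\Ro$ is nonnegative on $E=\{\vp_1,\vp_2\}^\perp\subset S^2_0(V)$. This space contains the tensors $\psi_{x,y}$ used above, so each $K(x_a,y_b)$ is nonnegative. Their sum is zero by Lemma \ref{lem identities}(1), so they all vanish.

Let $e$ be a unit vector parallel to a nonzero $y_b$. Then $\psi_{\sqrt2x_1,e}$ and $\psi_{\sqrt2x_2,e}$ are linearly independent null vectors of the nonnegative form $\Ro|_E$. Hence $\Ro$ vanishes on the plane that they span. Applying \eqref{eq fan} to $\vp_1,\vp_2$ and an orthonormal basis of this plane gives $\sigma+\lambda_4\leq0$. So $\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4\leq0$, and $\sigma\geq0$ forces $\lambda_1=0$.
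\end{proof}

The second lemma says that, when $\Ro\geq0$, the Jacobi operator is constant on the unit vectors of a flat plane.

\begin{lemma}\label{lem jacobi}
Suppose that $\Ro\geq0$. Let $e\in V$ be a unit vector, and let $W\subset V$ be the kernel of the symmetric form $H=R(e,\cdot,e,\cdot)$.
\begin{enumerate}
\item We have $H\geq0$, and for all $v,v'\in W_\C$,
\begin{equation}\label{eq jacobi}
R(v,\cdot,v',\cdot)+R(v',\cdot,v,\cdot)=2g(v,v')H .
\end{equation}
In particular, $H\neq0$ unless $R=0$.
\item For every unit vector $v\in W_\C$ and every $\zeta\in V_\C$, we have $K(v,\zeta)\geq\frac23H(\zeta,\bar\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Lemma \ref{lem identities}(3) shows that $H\geq0$. It also shows that, for a unit vector $x\in W$, the tensor $\psi_{x,e}$ is a null vector of the nonnegative form $\Ro$. Therefore
\[
0=\sqrt2\,\Ro(\psi_{x,e},\chi)=\langle H-R(x,\cdot,x,\cdot),\chi\rangle\qquad\text{for all }\chi\in S^2_0(V).
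\]
So $H-R(x,\cdot,x,\cdot)$ is a multiple of $g$. It vanishes on $(x,x)$, hence it is zero. Thus $R(x,\cdot,x,\cdot)=|x|^2H$ for all $x\in W$, and \eqref{eq jacobi} follows by polarization. If $H=0$, then $W=V$ and all sectional curvatures vanish.

(2). Neither side changes when a multiple of $v$ is added to $\zeta$, so we may assume that $g(v,\bar\zeta)=0$. Taking $v'=\bar v$ in \eqref{eq jacobi} gives $K(v,\zeta)+K(v,\bar\zeta)=2H(\zeta,\bar\zeta)$. By Lemma \ref{lem identities}(2),
\[
0\leq4K(v,\zeta)-2K(v,\bar\zeta)=6K(v,\zeta)-4H(\zeta,\bar\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop algebra}(2)]
By Lemma \ref{lem equality}, we can apply Lemma \ref{lem jacobi} with $e$ parallel to a nonzero $y_b$. Since $H\geq0$ and $H(x_a,x_a)=K(x_a,e)=0$, we have $x_1,x_2\in W$. Then \eqref{eq jacobi} gives $H(y_b,y_b)=2K(x_1,y_b)=0$ for $b=1,2$. Hence $z,w\in W_\C$.

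Consider the matrices
\[
A_{rs}=R(z,e_r,\bar z,e_s),\qquad B_{rs}=R(w,e_r,\bar w,e_s),\qquad C_{rs}=R(z,e_r,\bar w,e_s).
\]
Since $g(w,\bar z)=0$, equation \eqref{eq jacobi} shows that $R(w,e_r,\bar z,e_s)=-\overline{C_{rs}}$. So \eqref{eq Q} becomes
\[
Q(R)(z,w,\bar z,\bar w)=\sum_{r,s}|R(z,w,e_r,e_s)|^2+2\tr(AB^T)+2\sum_{r,s}|C_{rs}|^2 .
\]
The matrices $A$ and $B^T$ are Hermitian, and $H$ is real symmetric. By Lemma \ref{lem jacobi}, $A\geq\frac23H\geq0$ and $B^T\geq\frac23H\geq0$. A product of two nonnegative Hermitian matrices has nonnegative trace. Therefore
\[
Q(R)(z,w,\bar z,\bar w)\geq2\tr(AB^T)\geq\tfrac43\tr(HB^T)\geq\tfrac89\tr(H^2)>0.\qedhere
\]
\end{proof}

\begin{example}
The situation of part (2) does occur. Let $n\geq4$, and let $R$ be the Kulkarni--Nomizu product of $e_n\otimes e_n$ and $g$. Then $\Ro(\vp,\vp)=2|\vp(e_n,\cdot)|^2\geq0$, but $K(z,w)=0$ for every PIC1 pair orthogonal to $e_n$. So a nonzero tensor with $\Ro\geq0$ need not be strictly PIC1.
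\end{example}

\section{Flat or strictly PIC1}

We now prove Theorem \ref{thm flow}. On a closed manifold the Ricci flow exists for a short time \cite{Ham82}. By Uhlenbeck's trick \cite{Ham86}, its curvature tensor can be viewed as a tensor on a fixed Euclidean vector bundle with a time-dependent metric connection, and then
\begin{equation}\label{eq evolution}
\partial_tR=\Delta R+Q(R);
\end{equation}
see \cite[Chapter 2]{Bre10}. We also use the algebraic fact behind the invariance of the PIC1 condition, which goes back to Brendle and Schoen \cite{BS09} and Nguyen \cite{Ngu10}. A short proof, valid for all $n\geq3$, is given by \cite[Theorem 1]{Wil13}, applied to the $SO(n,\C)$-invariant set $\{z\wedge w: g(z,z)=g(z,w)=0\}$.

\begin{theorem}[\cite{BS09,Ngu10,Wil13}]\label{thm null}
If an algebraic curvature tensor $T$ is weakly PIC1 and $T(z,w,\bar z,\bar w)=0$ for a PIC1 pair, then $Q(T)(z,w,\bar z,\bar w)\geq0$.
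\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm flow}]
Let $g(t)$, $t\in[0,\tau]$, be a Ricci flow with $g(0)=g$ and $\tau>0$. Let $u(p,t)$ be the minimum of $K(z,w)$ over the compact set of PIC1 pairs at $(p,t)$. The function $u$ is continuous, and $u(\cdot,0)\geq0$ by Proposition \ref{prop algebra}(1). We must show that $u(\cdot,\tau)>0$.

Fix $(p,t)$ with $t>0$ and a minimizing pair $(z,w)$ there. Extend the pair by parallel transport along the $g(t)$-geodesics from $p$, and keep it constant in time. Near $(p,t)$, the smooth function $h=K(z,w)$ satisfies $h\geq u$, with equality at $(p,t)$. At this point,
\begin{equation}\label{eq barrier}
(\partial_t-\Delta)h=Q(R)(z,w,\bar z,\bar w)\geq-L|u|,
\end{equation}
where $L\geq0$ depends only on $n$ and $\max_{M\times[0,\tau]}|R|$. The equality is \eqref{eq evolution}. For the inequality, let $I$ be the tensor of constant curvature one. Theorem \ref{thm null} applies to $T=R-uI$, and $Q(R)-Q(R-uI)=O(|u|)$ because $Q$ is quadratic and $R$ and $u$ are bounded.

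\smallskip
\textbf{Claim A:} Let $f\geq0$ be a smooth solution of $\partial_tf=\Delta f-Lf$ on $M\times[t_0,\tau]$. If $f\leq u$ at time $t_0$, then $f\leq u$ on $M\times[t_0,\tau]$.

Otherwise $e^{-(L+1)t}(u-f)$ attains a negative minimum at some $(p,t)$ with $t>t_0$. With $h$ as above, $e^{-(L+1)t}(h-f)$ has a local minimum there as well. At this point,
\[
(L+1)(u-f)\geq(\partial_t-\Delta)(h-f)\geq-L|u|+Lf\geq-L|u-f|=L(u-f).
\]
This contradicts $u-f<0$ and proves the claim. Taking $f=0$ and $t_0=0$, we see that $u\geq0$.

\smallskip
\textbf{Claim B:} The function $u$ is positive somewhere in $M\times(0,\tau)$.

Suppose that $u$ vanishes identically there. Choose a point $p$ at which the curvature tensor of $g(0)$ is not zero. For each $t\in(0,\tau)$, take a minimizing pair $(z_t,w_t)$ at $(p,t)$. The corresponding function $h$ has a local minimum at $(p,t)$, with value zero. By \eqref{eq barrier},
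\[
K(z_t,w_t)=0\qquad\text{and}\qquad Q(R)(z_t,w_t,\bar z_t,\bar w_t)\leq0\qquad\text{at }(p,t).
\]
Along a sequence $t\to0$ the pairs converge to a PIC1 pair $(z,w)$ at $(p,0)$. It satisfies $K(z,w)=0$ and $Q(R)(z,w,\bar z,\bar w)\leq0$. This contradicts Proposition \ref{prop algebra}(2) and proves the claim.

\smallskip
By Claim B, there are a time $t_0\in(0,\tau)$ and a smooth function $f_0\not\equiv0$ with $0\leq f_0\leq u(\cdot,t_0)$. Solve $\partial_tf=\Delta f-Lf$ with $f(\cdot,t_0)=f_0$. Since $M$ is connected, the strong maximum principle for the scalar heat equation gives $f>0$ for $t>t_0$. By Claim A, $u(\cdot,\tau)\geq f(\cdot,\tau)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

Like the earlier proofs, ours ends with the convergence theorem of Hamilton \cite{Ham82} for $n=3$ and Brendle \cite[Theorem 2]{Bre08} for $n\geq4$.

\begin{theorem}[\cite{Ham82,Bre08}]\label{thm convergence}
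On a closed manifold of dimension $n\geq3$, the normalized Ricci flow starting at a strictly PIC1 metric converges to a metric of constant positive sectional curvature. In particular, the manifold is diffeomorphic to a spherical space form.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm main}]
(1). The metric $g$ is strictly PIC1 by Proposition \ref{prop algebra}(1), so Theorem \ref{thm convergence} applies to it.

(2). If $g$ is not flat, then the Ricci flow $g(t)$ is strictly PIC1 for small $t>0$ by Theorem \ref{thm flow}. So Theorem \ref{thm convergence} applies to $g(t)$.
\end{proof}

\end{document}
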